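\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Force-induced desorption of polymer networks\\ of arbitrary architecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the free energy of a self-avoiding polymer network of any homeomorphism type in the half cubic lattice, adsorbed at a surface and subject to vertical forces at its nodes. The branches may differ in length and in their affinity for the surface. The free energy is given by a finite variational problem which involves only the free energies of an adsorbing walk and of a pulled walk. When a single node is pulled, no branch returns to the surface as the force increases, and the number of first order transitions is at most the number of branches. Linear growth occurs even for uniform homopolymers. At any activity above the adsorption threshold, a uniform comb with $t$ teeth, pulled at the tip of a suitable tooth, has a number of first order transitions of order $t$. A closed formula for chains of parallel branches contains the known results for stars, tadpoles and combs, and shows that the dumbbell has a mixed phase which had been overlooked.
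\end{abstract}

\section{Introduction}

A polymer lying on an attractive surface can be lifted with the tip of an atomic force microscope, and the way in which it comes off depends on how its monomers are connected. The rigorous theory of self-avoiding walk models of this experiment has been built up one architecture at a time. There are results for linear polymers pulled at an end \cite{GJW,JW13} or at an interior vertex \cite{Interior}, for rings \cite{Polygons} and for $3$-stars \cite{JW18}.

The work closest to ours is that of Janse van Rensburg and Whittington \cite{JW19}, who treated uniform stars, tadpoles, dumbbells and combs. They remarked that none of their examples has more than four phases. Later papers on block copolymers \cite{Block}, copolymeric stars \cite{CoStars} and copolymeric combs \cite{CoCombs} found richer phase diagrams by using two kinds of monomer. Each family has needed its own argument, and in some cases, such as the copolymeric spiders of \cite{CoStars}, the argument gives only bounds. The one result we know for general homeomorphism types is that of Soteros \cite{Soteros}, in which there is no force.

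Is there one formula for all architectures, and how many transitions can an architecture have? In this paper we answer both questions in three dimensions, the second up to a constant factor for homopolymers. In section \ref{sec:networks} we find the free energy for every graph, all branch lengths and surface activities, and all vertical forces at the nodes (theorem \ref{thm:main}). In section \ref{sec:peeling} we show that a network pulled at one node peels monotonically and has no more first order transitions than branches (theorem \ref{thm:peel}). Section \ref{sec:chains} solves the variational problem for a class containing the stars, tadpoles, dumbbells and combs of \cite{JW19}, and corrects the result for dumbbells (theorem \ref{thm:chain}). In section \ref{sec:combs} we show that the uniform comb, which has four phases when pulled by its backbone, can have a number of transitions proportional to its number of teeth when pulled by a tooth (theorem \ref{thm:comb}).

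\section{A brief review}
\label{sec:review}

We write $(x_1,x_2,x_3)$ for a vertex of $\mathbb{Z}^3$ and call $x_3$ its \emph{height}. The number $c_N$ of $N$-step self-avoiding walks from the origin satisfies $N^{-1}\log c_N\to\log\mu$ \cite{Hammersley}. A walk is \emph{positive} if it stays in $x_3\ge0$, and a \emph{visit} is a vertex of height zero. Let $C_N^+(a,y)$ be the partition function of positive walks from the origin, with a factor $a$ for each visit after the first and a factor $y$ for each unit of height of the last vertex. The limits
\[
\kappa(a)=\lim_{N\to\infty}\tfrac1N\log C_N^+(a,1),\qquad
\lambda(y)=\lim_{N\to\infty}\tfrac1N\log C_N^+(1,y)
\]
exist and are convex in $\log a$ and $\log y$ \cite{HTW,JOTW}. There is an $a_c>1$ such that $\kappa(a)=\log\mu$ for $a\le a_c$ and $\kappa(a)>\log\mu$ for $a>a_c$. Also $\lambda(y)=\log\mu$ for $y\le1$ and $\lambda(y)>\log\mu$ for $y>1$ \cite{Beaton,IV}. For general $(a,y)$ the free energy is $\max\{\kappa(a),\lambda(y)\}$ \cite{JW13}. A \emph{loop} is a positive walk with both ends at height zero, and loops have free energy $\kappa(a)$ \cite{HTW}.

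An $m$-step \emph{bridge} is a self-avoiding walk with $0=x_1(0)<x_1(i)\le x_1(m)$ for $1\le i\le m$. Unfolding in the $x_1$-direction and prefixing one step turns an $(m-1)$-step walk into an $m$-step bridge. This map is at most $e^{O(\sqrt m)}$ to one and does not change the $x_2$- or $x_3$-coordinate of any vertex \cite{HW}.

We measure forces in thermal units, so that $y=e^F$. Let $c_N(k)$ be the number of $N$-step self-avoiding walks from the origin, not necessarily positive, which end at height $k$. For $F\ge0$, cutting a walk at a lowest vertex gives
\[
C_N^+(1,e^F)\le\sum_kc_N(k)e^{Fk}\le\sum_{i=0}^Nc_i\,C^+_{N-i}(1,e^F).
\]
By this and reflection symmetry,
\begin{equation}
\Lambda(F):=\lim_{N\to\infty}\tfrac1N\log\sum_kc_N(k)e^{Fk}=\lambda(e^{|F|})\qquad(F\in\mathbb{R}).
\label{eq:Lambda}
\end{equation}
We need two deeper results. The first, from the Ornstein--Zernike theory of Ioffe and Velenik \cite{IV}, is that $\Lambda$ is real analytic at every $F\ne0$; see also \cite[section 2.1]{KV}. The second, due to Duminil-Copin and Hammond \cite{DH}, is that for each $\epsilon>0$ there is a $c>0$ such that, for large $N$, at most a fraction $e^{-cN}$ of the $N$-step walks reach distance $\epsilon N$ from the origin.

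Define the entropy at extension $x$ by $s(x)=\inf_F\{\Lambda(F)-Fx\}$. The following consequences of these results are standard.

\begin{lemm}
\label{lem:s}
The function $\Lambda$ is strictly convex and continuously differentiable, and $\Lambda'$ maps $\mathbb{R}$ onto $(-1,1)$. The function $s$ is even, continuous and strictly concave on $[-1,1]$, with $s(0)=\log\mu$ and $s'=-(\Lambda')^{-1}$ on $(-1,1)$. For $|x|<1$ there are integers $k_N$ with $k_N/N\to x$ and $N^{-1}\log c_N(k_N)\to s(x)$.
\end{lemm}

\begin{proof}
The bound of \cite{DH} gives $\Lambda(F)\le\log\mu+\max\{\epsilon|F|,|F|-c\}$, so $\Lambda'(0)=0$. Thus $\Lambda$ is differentiable everywhere and, being convex, is $C^1$. Since $|F|\le\Lambda(F)\le|F|+\log\mu$, the derivative increases from $0$ to $1$ on $(0,\infty)$. By analyticity it is constant on no interval. The statements about the shape of $s$ follow by Legendre duality.

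Given $x$, choose $F$ with $\Lambda'(F)=x$ and let $k_N$ maximize $c_N(k)e^{Fk}$. If $x'$ is a limit point of $k_N/N$ then $\Lambda(g)\ge\Lambda(F)+(g-F)x'$ for all $g$, so $x'=x$. Hence $N^{-1}\log c_N(k_N)\to\Lambda(F)-Fx=s(x)$.
\end{proof}

\section{Networks of arbitrary homeomorphism type}
\label{sec:networks}

Let $G=(V,E)$ be a finite connected graph with a root $r$. We call its vertices \emph{nodes} and its edges \emph{branches}. Each branch joins two different nodes. Parallel branches and nodes of degree $2$ are allowed, so any homeomorphism type can be described, and a force can act anywhere along a chain. Degrees are at most $6$ and the root has degree at most $5$, as the half lattice requires.

Give each branch $e$ a length $\ell_e>0$ and an activity $a_e>0$, and each node $v$ a force $F_v\in\mathbb{R}$. Form $G_n$ by replacing each $e$ by a path of $n_e$ edges, where $n_e/n\to\ell_e$. We assume that $G_n$ is bipartite, since otherwise it has no embedding. An \emph{embedding} is an injective map of $G_n$ into the half lattice $x_3\ge0$ which takes edges to edges and $r$ to the origin. If $z_v$ is the height of $v$ and $\nu_e$ is the number of visits in the interior of $e$, the partition function is
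\[
Z_n=\sum_{\text{embeddings}}\ \prod_{e\in E}a_e^{\nu_e}\prod_{v\in V}e^{F_vz_v}.
\]
Weighting the visits of nodes, or identifying embeddings with the same image, changes $Z_n$ by a bounded factor. We normalize free energies by $n$; dividing by $\sum_e\ell_e$ gives the free energy per edge. A network is a \emph{homopolymer} if all $a_e$ are equal, and is \emph{uniform} if all $\ell_e=1$.

\subsection{The contribution of one branch}

Consider a branch of length $\ell$ and activity $a$, and write $\kappa=\kappa(a)$. Define $\phi\ge0$ and $u\in[0,1)$ by
\[
\Lambda(\phi)=\kappa,\qquad u=\Lambda'(\phi).
\]
So $\phi$ is the force which desorbs a linear polymer and $u$ is its extension at that force. Both vanish exactly when $a\le a_c$. Note that $s(u)=\kappa-\phi u\le\log\mu$. Put
\begin{equation}
P(x)=\inf_j\{\ell\Lambda(j)-jx\}=\ell s(x/\ell),\qquad
Q(x)=\inf_j\{\ell\Lambda(|j|+\phi)-jx\}.
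\label{eq:PQ}
\end{equation}
Then $Q(x)=\ell\kappa$ for $|x|\le u\ell$ and $Q(x)=P(x)+\phi|x|$ for $|x|\ge u\ell$. Both functions are even and concave, are continuous on $[-\ell,\ell]$ and $C^1$ in its interior, and equal $-\infty$ outside it. For heights $h,h'\ge0$ define
\begin{equation}
W^0=P(h-h'),\qquad W^1=Q(h-h')-\phi(h+h'),\qquad W(h,h')=\max\{W^0,W^1\}.
\label{eq:W}
\end{equation}
When $|h-h'|\le\ell$ write $D=W^1-W^0$, and say that the branch is \emph{adsorbed} at $(h,h')$ if $D>0$. We record four properties.

\begin{enumerate}
\item[(W1)] $D$ is non-increasing in each height, with negative partial derivatives where $|h-h'|<u\ell$. This is because $|(Q-P)'(x)|\le\phi$, with strict inequality for $|x|<u\ell$.

\item[(W2)] $D\le0$ if $h+h'\ge u\ell$, because $(Q-P)(x)\le\phi\max\{u\ell,|x|\}$. Hence an adsorbed branch has $h+h'<u\ell$, and $W=\ell\kappa-\phi(h+h')$ near $(h,h')$. Since $D(u\ell,0)=0$, the branch is adsorbed at $(h,0)$ whenever $0\le h<u\ell$.

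\item[(W3)] $W\le W(0,0)=\ell\kappa$. A change of heights which increases neither $|h-h'|$ nor $h+h'$ does not decrease $W$. Moreover $W(h,h')$ is strictly decreasing in $h'$ on $[h,h+\ell]$.

\item[(W4)] $W(h,h')+g(h'-h)\le\ell\max\{\kappa,\Lambda(g)\}$ for $g\ge0$. To see this take $j=g$ in $P(h'-h)$ and $j=\max\{g-\phi,0\}$ in $Q(h'-h)$.
\end{enumerate}

In the next two lemmas $N,z,z'$ are non-negative integers, depending on $n$, such that
\begin{equation}
N/n\to\ell,\qquad z/n\to h,\qquad z'/n\to h'.
\label{eq:scale}
\end{equation}
A walk has weight $a$ for each visit other than its ends.

\begin{lemm}
\label{lem:upper}
Let $B_n$ be the total weight of the $N$-step positive walks from a given vertex of height $z$ to any vertex of height $z'$. Then $\limsup n^{-1}\log B_n\le W(h,h')$.
\end{lemm}

\begin{proof}
There are at most $c_N(z'-z)\le\exp\{N\Lambda(j)-j(z'-z)+o(n)\}$ walks with no visit, for every $j$. They contribute at most $W^0$.

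Cut any other walk at its first and last visits. This leaves a walk with vertical displacement $-z$, a loop, and a walk with vertical displacement $z'$. Take $g\ge\phi$, so that $\kappa\le\Lambda(g)$. Bound the outer parts by \eqref{eq:Lambda} with forces $-g$ and $g$, and sum over the $O(N^2)$ ways of sharing the steps. The total weight is at most $\exp\{N\Lambda(g)-g(z+z')+o(n)\}$. Now
\[
\ell\Lambda(g)-g(h+h')\le\ell\Lambda(g)-(g-\phi)|h-h'|-\phi(h+h'),
\]
and the infimum of the right hand side over $g\ge\phi$ is $W^1$.
\end{proof}

\subsection{Adsorbing stretched branches in slabs}

For the lower bound we confine each branch to its own region and build it from a most popular class of bridges. This idea goes back to \cite{HamWhit} and is used with wedges in \cite{JW19,Soteros}. Here we must prescribe both ends of every branch, at macroscopic heights, so that arbitrary cycles can be closed. We use vertical slabs, and let each part of a branch run out and back.

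\begin{lemm}
\label{lem:lower}
Let $|h-h'|<\ell$ and $\epsilon>0$. There is an even integer $\omega$ with the following property. If \eqref{eq:scale} holds and $N+z+z'$ is even, then for large $n$ the $N$-step self-avoiding walks from $(0,0,z)$ to $(0,\omega,z')$ in the slab
\[
\{x_1\ge0,\ 0\le x_2\le\omega,\ x_3\ge0\}
\]
have total weight at least $e^{n(W(h,h')-\epsilon)}$.
\end{lemm}

\begin{proof}
Choose $\ell'\in(|h-h'|,\ell)$ so that the value $W'$ of \eqref{eq:W} for length $\ell'$ exceeds $W(h,h')-\epsilon/2$. Choose $\delta>0$ with $(1+\delta)\ell'<\ell$ and $\delta\ell'<\epsilon/2$.

\emph{Pieces.} If a branch of length $\ell'$ is not adsorbed at $(h,h')$, take one \emph{stretched piece} of length $\ell'$ from height $h$ to height $h'$. Otherwise take three pieces, omitting any of length zero: a stretched piece of length $h/u$ from height $h$ to $0$, a \emph{surface piece} of length $\ell'-(h+h')/u$, and a stretched piece of length $h'/u$ from height $0$ to $h'$. A stretched piece of length $\tau$ from $\eta$ to $\eta'$ has slope $x=(\eta'-\eta)/\tau\in(-1,1)$, and we give it the rate $\sigma=s(x)$. A surface piece has rate $\sigma=\kappa$. Since $s(u)=\kappa-\phi u$, in either case $\sum\tau\sigma=W'$, where the sum is over the pieces.

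\emph{Blocks.} Apply unfolding to the walks of lemma \ref{lem:s}, or to loops, and keep the most popular last vertex. For a large fixed $m$ this gives, for each piece, a set of $m$-step bridges with a common last vertex and total weight at least $e^{m(\sigma-\delta)}$. We call these bridges \emph{blocks}. For a stretched piece each block has weight $1$ and vertical displacement within $\delta m$ of $xm$. For a surface piece the blocks are loops, with a factor $a$ for each visit after the first.

\emph{Hairpins.} For a piece of length $\tau$ let $q=\lfloor\tau n/(4m)\rfloor$. Starting at $x_1=x_2=0$, concatenate $2q$ blocks, reversing the $x_2$-direction in every second one. This is a bridge which lies in $|x_2|\le2m$ and ends at $x_2=0$. Add one step in the $+x_1$-direction, $5m$ steps in the $+x_2$-direction and one step in the $-x_1$-direction. Then add $2q$ more blocks, arranged as before but with the $x_1$-direction reversed. The second leg lies in $3m\le x_2\le7m$, so the resulting \emph{hairpin} is self-avoiding. It lies in $x_1\ge0$ and ends at $x_1=0$, $x_2=5m$.

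Translate the $i$th hairpin ($i\le3$) to start at $x_1=1$, $x_2=10mi$. The hairpins are then disjoint and lie in $8m\le x_2\le37m$. Start a surface hairpin at height zero. Place a stretched hairpin with its lower end at height $\lfloor n\min\{\eta,\eta'\}\rfloor+m+1$, so that it has no visits. The heights of its two ends differ from $n\eta$ and $n\eta'$ by at most $\delta\tau n+O(1)$ in total.

\emph{Joins.} Connect $(0,0,z)$, the hairpins in order, and $(0,40m,z'+1)$ by paths in the plane $x_1=0$, using one step to enter or leave each hairpin. Each path is a vertical segment followed by a segment in the $+x_2$-direction, and different paths use disjoint ranges of $x_2$. So far at most $(1+\delta)\ell'n+o(n)$ steps have been used. Finish with $k$ steps in the $+x_1$-direction, one in the $+x_2$-direction, $k$ in the $-x_1$-direction, one down, and one in the $+x_2$-direction. The walk ends at $(0,\omega,z')$, where $\omega=40m+2$. Its length has the parity of $z+z'$, so for large $n$ we can choose $k\ge0$ to make the length exactly $N$.

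Different choices of blocks give different walks, and there are $O(1)$ visits outside the blocks. The total weight is therefore at least $\exp\{n(W'-\delta\ell')-O(1)\}$.
\end{proof}

\subsection{The free energy}

We attach a subscript $e$ to the quantities above when they refer to the branch $e$. Let $\cH$ be the compact set of \emph{profiles} $h\in[0,\infty)^V$ with $h_r=0$ and $|h_v-h_w|\le\ell_e$ for every branch $e=vw$. Define
\begin{equation}
\Phi(h)=\sum_{v\in V}F_vh_v+\sum_{e=vw\in E}W_e(h_v,h_w).
\label{eq:Phi}
\end{equation}
Orient the branches arbitrarily. For a flow $j\in\mathbb{R}^E$ let $J_v(j)$ be the net flow into $v$. For $S\subseteq E$ let $\phi_S(v)$ be the sum of $\phi_e$ over the branches $e\in S$ incident with $v$.

\begin{theo}
\label{thm:main}
For every network the free energy $\Psi=\lim_{n\to\infty}n^{-1}\log Z_n$ exists, and
\begin{equation}
\Psi=\max_{h\in\cH}\Phi(h)
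=\max_{S\subseteq E}\ \min_j\Big\{\sum_{e\notin S}\ell_e\Lambda(j_e)+\sum_{e\in S}\ell_e\Lambda(|j_e|+\phi_e)\Big\}.
\label{eq:main}
\end{equation}
The minimum is over flows with $J_v(j)\ge F_v-\phi_S(v)$ at every node $v\ne r$.
\end{theo}

\begin{proof}
We begin with the lower bound. Since $\Phi$ is continuous on $\cH$, it suffices to consider a profile $h$ with $|h_v-h_w|<\ell_e$ for every branch. Fix $\epsilon>0$ and let $\omega_e$ be given by lemma \ref{lem:lower}. Assign to the branches disjoint slabs $\{x_1\ge0,\ \gamma_e\le x_2\le\gamma_e+\omega_e,\ x_3\ge0\}$ with $\gamma_e\ge0$. Assign the value $\gamma_e$ to one end of $e$ and $\gamma_e+\omega_e$ to the other.

Number the nodes $i=1,2,\dots$, and let $\pi_i\in\{0,1\}$ be the colour of node $i$ in the bipartite graph $G_n$. Place node $i$ at $(-10i,-2-\pi_i,H_i)$, where $H_i=0$ for the root and $H_i=2\lfloor nh_i/2\rfloor+2$ otherwise. With $\be_1,\be_2,\be_3$ the unit vectors, consider the six paths from a node with steps
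\[
(\be_2),\quad(\be_1),\quad(-\be_1),\quad(-\be_2,\be_1,\be_1),\quad
(\be_3,\be_3,\be_1,\be_1,\be_1),\quad(-\be_3,-\be_3,-\be_1,-\be_1).
\]
Start each incident branch along a different one of these, avoiding the last at the root. The paths lie in $x_2<0$, meet only at the node, and end at even heights with distinct $x_1$-coordinates. Continue each of them in the $+x_2$-direction until $x_2$ has the value assigned to that end of the branch. Then take one step up and run in the $+x_1$-direction until $x_1=0$.

The runs in the $x_2$-direction have even heights and distinct $x_1$-coordinates, and by inspection they do not cross the initial paths. The runs in the $x_1$-direction have odd heights and distinct non-negative $x_2$-coordinates. So these leads are mutually avoiding. They have bounded length and lie in $x_1<0$ except for their last vertices.

Complete each branch inside its slab by lemma \ref{lem:lower}. The parity condition holds because the coordinate sum of node $i$ has parity $\pi_i$. Finally translate horizontally to bring the root to the origin. This shows that $\liminf n^{-1}\log Z_n\ge\Phi(h)-|E|\epsilon$.

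For the upper bound, note that an embedding is determined by the translation classes of its branches. By lemma \ref{lem:upper}, if a sequence of vectors $z=(z_v)$ of node heights has $z/n\to h$, then
\begin{equation}
\text{the embeddings with node heights $z$ have total weight at most }e^{n\Phi(h)+o(n)}.
\label{eq:local}
\end{equation}
There are only polynomially many vectors $z$. Taking the most popular one and passing to a convergent subsequence gives $\limsup n^{-1}\log Z_n\le\max\Phi$.

It remains to prove the second formula. Let $\Phi_S$ be \eqref{eq:Phi} with $W_e$ replaced by $W_e^1$ for $e\in S$ and by $W_e^0$ for $e\notin S$. Then $\Phi=\max_S\Phi_S$. Write $I_S(j)$ for the expression in braces in \eqref{eq:main}. By \eqref{eq:PQ},
\[
\Phi_S(h)=\inf_{j\in\mathbb{R}^E}\Big\{I_S(j)+\sum_{v\ne r}h_v\big(F_v-\phi_S(v)-J_v(j)\big)\Big\}.
\]
This is the Lagrange dual function of the minimization in \eqref{eq:main}. The function $I_S$ is finite, convex and coercive. The constraints are affine, and can be satisfied because $G$ is connected. Hence there is no duality gap \cite[theorem 28.2]{Rock}, and $\max_\cH\Phi_S=\min I_S$.
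\end{proof}

The second formula is a balance of forces. A branch in $S$ pulls each of its ends down with force $\phi_e$, and the flow carries what remains of the applied forces to the surface. For a homopolymer with all $F_v\le0$, (W3) shows that $\Psi=\kappa(a)\sum_e\ell_e$.

\section{The order of desorption}
\label{sec:peeling}

A \emph{maximizer} is a profile at which $\Phi$ attains its maximum. We write $\cA(h)$ for the set of branches adsorbed at $h$, and $\partial_v$ for the derivative with respect to $h_v$.

\begin{lemm}
\label{lem:max}
Let $h$ be a maximizer.
\begin{enumerate}
\item[(i)] Every branch $e=vw$ has $|h_v-h_w|<\ell_e$.
\item[(ii)] If $h_v>0$ then $\partial_vW_e$ exists at $h$ for each branch at $v$, and $F_v+\sum_e\partial_vW_e=0$.
\item[(iii)] If $e=vw$ and $h_v+h_w<u_e\ell_e$ then $D_e\ne0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Replace $h$ by $(1-\epsilon)h$. No $W_e$ decreases, and the force terms change by $O(\epsilon)$. A fully extended branch would gain more than any fixed multiple of $\epsilon$, since $s'(x)\to-\infty$ as $x\to1$. This proves (i).

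Each $W_e$ is the maximum of two $C^1$ functions, so its right derivative in $h_v$ is at least its left derivative. At a maximizer the right derivative of $\Phi$ is at most zero and the left derivative is at least zero. This forces equality throughout, which is (ii).

If $D_e=0$ in (iii), then one end, say $v$, has positive height, because $D_e(0,0)>0$. By (W1) $\partial_vD_e<0$, so $\partial_vW_e$ does not exist, contrary to (ii).
\end{proof}

The next lemma justifies the word adsorbed.

\begin{lemm}
\label{lem:visits}
Suppose that the maximizer $h$ is unique, and sample embeddings according to their weights. Then $z/n\to h$ in probability. If $e\in\cA(h)$ there is a $\delta>0$ such that $\nu_e>\delta n$ with probability tending to one. If $e\notin\cA(h)$ and $a_e\ne a_c$ then $\nu_e/n\to0$ in probability.
\end{lemm}

\begin{proof}
The first statement follows from \eqref{eq:local}. Fix $e=vw$ and drop the subscript $e$. Let $W_\beta$, $\phi_\beta$, $u_\beta$ be the values of $W(h_v,h_w)$, $\phi$, $u$ when the activity of this branch is multiplied by $\exp\beta$. By \eqref{eq:local} for the modified activity, the event $\beta\nu\ge\beta\delta n$ has vanishing probability whenever $W_\beta-W_0<\beta\delta$.

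If the branch is adsorbed, choose $\beta<0$ so that the modified activity is at most $a_c$. Then $W_\beta=P(h_v-h_w)<W_0$, and any small $\delta$ will do.

Otherwise it suffices to show that $W_\beta-W_0\le o(\beta)$ as $\beta\downarrow0$. If $a<a_c$ the difference vanishes for small $\beta$. Let $a>a_c$ and $x=h_v+h_w$. The difference again vanishes for small $\beta$ if $x<u\ell$, by lemma \ref{lem:max}(iii), or if $x>u\ell$, by (W2) and the continuity of $u_\beta$. If $x=u\ell$ then the modified $W^1$ is at most
\[
\ell\Lambda(\phi_\beta)-\phi_\beta x=P(x)+o(\phi_\beta-\phi)\le W_0+o(\beta),
\]
since $\phi_\beta-\phi\le\beta/u$.
\end{proof}

From now on the activities are fixed and the only force is $F$, applied at a node $p\ne r$. A \emph{first order transition} is a value of $F$ at which $\Psi$ is not differentiable. We compare profiles coordinatewise and write $\wedge$, $\vee$ for the coordinatewise minimum and maximum. The method is Topkis's theory of supermodular functions \cite{Topkis}. It applies to $\Phi$ even though $\Phi$ need not be concave.

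\begin{lemm}
\label{lem:super}
Each $W_e$ is supermodular: $W_e(X\wedge Y)+W_e(X\vee Y)\ge W_e(X)+W_e(Y)$ for pairs of heights $X,Y$ at which it is finite.
\end{lemm}

\begin{proof}
Both $W^0$ and $W^1$ are supermodular, each being a concave function of $h-h'$ plus a linear function. This settles the case in which the same one attains the maximum at $X$ and at $Y$. In the remaining case we may suppose that $W(X)=W^1(X)$ and $W(Y)=W^0(Y)$. Then (W1) gives
\[
W^0(X)+W^0(Y)+D(X)\le W^0(X\vee Y)+W^0(X\wedge Y)+D(X\wedge Y)=W^0(X\vee Y)+W^1(X\wedge Y).\qedhere
\]
\end{proof}

\begin{lemm}
\label{lem:rigid}
If $h\le h'$ are maximizers at the same force and $h_p=h'_p$, then $h=h'$.
\end{lemm}

\begin{proof}
Suppose that $U=\{v:h_v<h'_v\}$ is not empty. It contains neither $r$ nor $p$. Consider a branch $e=vw$ with $v\notin U$ and $w\in U$. We claim that $h_v=0$ or $e\in\cA(h')$.

Suppose that $h_v>0$. By supermodularity, each term in the balance equation of lemma \ref{lem:max}(ii) at $v$ is at least as large at $h'$ as at $h$. The two sums agree, so all the terms agree. If $e\notin\cA(h')$, however, then
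\[
\partial_vW_e\big|_{h}\le P_e'(h_v-h_w)<P_e'(h_v-h'_w)=\partial_vW_e\big|_{h'}.
\]
The first inequality holds because $W_e-W_e^0=\max\{D_e,0\}$ is non-increasing, and the second by strict concavity. This contradiction proves the claim.

Now lower all nodes of $U$ in $h'$ by the same small amount. No branch inside $U$ loses, by (W3). Every branch leaving $U$ gains strictly, by the claim, (W2) and (W3). There is such a branch since $G$ is connected, so $h'$ is not a maximizer.
\end{proof}

\begin{theo}
\label{thm:peel}
Let any network be pulled at one node.
\begin{enumerate}
\item[(i)] If $h$ and $h'$ are maximizers at forces $F<F'$, then $h\le h'$ and $\cA(h')\subseteq\cA(h)$.
\item[(ii)] There is a first order transition at $F$ if and only if the maximizer at $F$ is not unique.
\item[(iii)] The number of first order transitions is at most the number of branches with $a_e>a_c$. In particular it is at most $|E|$.
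\end{enumerate}
\end{theo}

\begin{proof}
Write $\Phi^F$ to show the force. Let $h,h'$ be maximizers at $F\le F'$. By lemma \ref{lem:super},
\[
\Phi^F(h\wedge h')+\Phi^{F'}(h\vee h')\ge\Phi^F(h)+\Phi^{F'}(h')+(F'-F)\max\{h_p-h'_p,0\}.
\]
So $h\wedge h'$ is a maximizer at $F$, and $h_p\le h'_p$ if $F<F'$. Whenever $h_p\le h'_p$, lemma \ref{lem:rigid} gives $h\wedge h'=h$. With (W1) this proves (i).

The case $F=F'$ shows that the maximizers at a given force are totally ordered, and are distinguished by the height of $p$. Call the least and greatest $h^-$ and $h^+$. Since $\Psi$ is a maximum of affine functions of $F$ with slopes $h_p$, its left and right derivatives are $h_p^-$ and $h_p^+$. This proves (ii).

For (iii) it is enough, by (i), to show that $\cA(h^+)$ is a proper subset of $\cA(h^-)$ at each transition. Suppose that both sets equal $S$, and put $\Delta=h^+-h^-\neq0$. Both profiles maximize the concave function $\Phi_S$. Since $P_e$ is strictly concave, $\Delta$ takes the same value at the two ends of every $e\notin S$. By (W2) the terms for $e\in S$ are affine along $h^-+\theta\Delta$ for $0\le\theta\le1+\epsilon$, if $\epsilon$ is small. These profiles lie in $\cH$, and $\Phi_S$ is affine along them with equal values at $\theta=0$ and $\theta=1$. So $h^++\epsilon\Delta$ is a maximizer, which contradicts the choice of $h^+$.
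\end{proof}

The bound in (iii) cannot be improved. Take a linear block copolymer pulled at its end, with activities above $a_c$ which decrease strictly from the root. For $F\ge0$, (W4) gives $\Psi\le\sum_e\ell_e\max\{\kappa(a_e),\Lambda(F)\}$. Equality is attained by leaving the blocks with $\kappa(a_e)\ge\Lambda(F)$ at height zero and giving the others extension $\Lambda'(F)$. There are exactly $|E|$ transitions. (Diblocks and triblocks are treated in \cite{Block}.) The rest of the paper concerns homopolymers.

\section{Stars, tadpoles and related graphs}
\label{sec:chains}

A \emph{tooth} is a branch ending in a node of degree $1$, its \emph{tip}. If the tip is neither rooted nor pulled and the other end has height $x$, then
\begin{equation}
\max_{x'\ge0}W(x,x')=\max\{\ell\log\mu,\ \ell\kappa-\phi x\}.
\label{eq:tooth}
\end{equation}
The upper bound follows from $P\le\ell\log\mu$ and $Q\le\ell\kappa$. The first value is attained at $x'=x$ when it is the maximum. The second is attained at $x'=0$ when it is the maximum and $\phi>0$, since then $x\le\ell(\kappa-\log\mu)/\phi\le u\ell$.

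A \emph{chain} has nodes $v_0=r,v_1,\dots,v_M=p$. Its $i$th \emph{link} consists of $k_i$ parallel branches of length $\ell_i$ from $v_{i-1}$ to $v_i$. Each $v_i$ with $i\ge1$ may also carry teeth, of total length $b_i\ge0$. We assume that no tooth is longer than $\min_i\ell_i$.

\begin{theo}
\label{thm:chain}
For a homopolymeric chain and $y=e^F\ge1$ the free energy is $\Psi=\max_{0\le q\le M}\Psi_q$, where
\[
\Psi_q=\sum_{i\le q}(k_i\ell_i+b_i)\,\kappa(a)+\sum_{i>q}\big[k_i\ell_i\,\lambda(y^{1/k_i})+b_i\log\mu\big].
\]
\end{theo}

\begin{proof}
For the lower bound put $v_0,\dots,v_q$ at height zero, let each later link rise by $\ell_i\Lambda'(F/k_i)$, and put each tip level with its base. This profile has $\Phi\ge\Psi_q$.

For the upper bound let $h$ be the greatest maximizer and write $y_i=h_{v_i}$. We have $y_{i-1}\le y_i$ for all $i$. Otherwise we could replace the heights of $v_0,\dots,v_{i-1}$ and of their tips by their minima with $y_i$, and this would increase $\Phi$ by (W3). Let $q$ be the last index with $y_q=0$.

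Suppose that link $i>q$ is adsorbed. Move $v_i,\dots,v_M$ by a common small amount $\epsilon$, of either sign, and optimize the tips again. The terms for link $i$ and for the force are affine in $\epsilon$. The terms for later links are convex in $\epsilon$ by \eqref{eq:W}, and those for the teeth are convex by \eqref{eq:tooth}. A convex function with an interior maximum is constant, so there is a maximizer with $p$ higher than in $h$. This is impossible, so no link after the $q$th is adsorbed.

If $q<M$, it follows from (W2) that $y_i\ge y_{q+1}\ge u\ell_{q+1}$ for $i>q$. By \eqref{eq:tooth} the teeth at such a $v_i$ contribute $b_i\log\mu$. Link $i$, together with its share of the force term, contributes
\[
k_i\ell_i\,s\big((y_i-y_{i-1})/\ell_i\big)+F(y_i-y_{i-1})\le k_i\ell_i\Lambda(F/k_i).
\]
Every other branch contributes at most $\kappa$ per unit length. Hence $\Phi(h)\le\Psi_q$.
\end{proof}

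Stars pulled at the centre or at an end, both kinds of tadpole, and combs pulled by the backbone are all chains, and the theorem gives the free energies found for them in \cite{JW19}. It also has two new consequences.

The dumbbell has $(k_i)=(2,1,2)$, $(\ell_i)=(\frac12,1,\frac12)$ and no teeth. The term $\Psi_2$ never exceeds $\max\{\Psi_1,\Psi_3\}$, so the free energy per edge for $y\ge1$ is
\begin{equation}
\max\Big\{\kappa(a),\ \tfrac13\big(\kappa(a)+\lambda(y)+\lambda(\sqrt y)\big),\ \tfrac13\big(\lambda(y)+2\lambda(\sqrt y)\big)\Big\}.
\label{eq:dumbbell}
\end{equation}
The middle term is the strict maximum when
\[
\lambda(\sqrt y)<\kappa(a)<\tfrac12\big(\lambda(y)+\lambda(\sqrt y)\big),
\]
and this is a non-empty interval of $y$ for every $a>a_c$. So the dumbbell has four phases, including a mixed phase in which only the rooted ring is adsorbed. This corrects theorem 9 of \cite{JW19}, where the middle term occurs among the upper bounds in the proof but is then discarded.

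Next take a comb with $t+1$ unit links and $t$ teeth of lengths $1\ge b_1>\dots>b_t>0$, and put $b_{t+1}=0$. For $a>a_c$ the difference
\[
\Psi_{q-1}-\Psi_q=\lambda(y)-\kappa(a)-b_q\big(\kappa(a)-\log\mu\big)
\]
increases with $q$. So each of the $t+1$ curves on which one of these differences vanishes is a first order phase boundary. The phase diagram has exactly $t+3$ phases: free, adsorbed, ballistic, and $t$ mixed phases.

\section{Uniform combs pulled at a tooth}
\label{sec:combs}

Unequal branch lengths are not needed to produce many transitions. Consider the uniform comb with backbone $v_0=r,v_1,\dots,v_{t+1}$ and a tooth at each of $v_1,\dots,v_t$. Fix $a>a_c$ and define $f_*>\phi$ by
\[
\Lambda(f_*)+\log\mu=2\kappa .
\]
If this comb is pulled at $v_{t+1}$ then, by theorem \ref{thm:chain} or \cite{JW19}, all its teeth desorb together at the force $f_*$, and
\begin{equation}
\Psi=(t+1)\Lambda(F)+t\log\mu\qquad(F\ge f_*).
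\label{eq:endcomb}
\end{equation}
We pull it instead at the tip $p$ of the tooth at $v_k$. The backbone between the root and $v_k$ then acts as a spring in parallel with the rest of the comb, and this separates the desorption of one tooth from that of the next.

\begin{theo}
\label{thm:comb}
Let $a>a_c$ and $1\le k\le t$, and suppose that
\begin{equation}
kf_*\le2(t-k+1)(\kappa-\log\mu).
\label{eq:cond}
\end{equation}
Then the uniform comb with $t$ teeth, pulled at the tip of its $k$th tooth, has at least
\[
k\Big(\frac1{\Lambda'(f_*)}-1\Big)-2
\]
first order transitions.
\end{theo}

\begin{proof}
We find an upper bound on $\Psi$ and show that it is attained at a sequence of forces. Let $M=t-k$ and $F\ge2f_*$. Divide the comb at $v_k$ into three parts: the pulled tooth, a \emph{stem} containing the root and $k-1$ teeth, and a \emph{tail} containing $M$ teeth. Share the force term among them, in this order, by writing
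\[
Fh_p=F(h_p-h_{v_k})+(F-f_*)h_{v_k}+f_*h_{v_k}.
\]
By (W4) the pulled tooth contributes at most $\Lambda(F)$ to $\Phi$. By theorem \ref{thm:main} and \eqref{eq:endcomb} the stem contributes at most $k\Lambda(F-f_*)+(k-1)\log\mu$.

We claim that the tail contributes at most $(M+1)\Lambda(f_*)+M\log\mu$. Put $\theta=(\kappa-\log\mu)/\phi$, so that $0<\theta\le u$. Suppose first that $v_k,\dots,v_t$ all have height at least $\theta$. Every branch of the tail has an end among these nodes, so by \eqref{eq:tooth} it contributes at most $\log\mu$. Since $h_{v_k}\le k$, the tail contributes at most $(2M+1)\log\mu+kf_*$, and the claim follows from \eqref{eq:cond}.

Otherwise $h_{v_i}<\theta$ for some $i$ with $k\le i\le t$. Replace the heights of $v_{i+1},\dots,v_{t+1}$ and of their tips by their minima with $h_{v_i}$. Now $v_t$ has height less than $\theta$, and we move $v_{t+1}$ to height zero. By (W3) and \eqref{eq:tooth} neither change reduces the contribution of the tail. We have obtained a profile of a comb rooted at $v_{t+1}$ and pulled at $v_k$ with force $f_*$, so the claim follows from \eqref{eq:endcomb}. Adding the three bounds,
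\begin{equation}
\Psi(F)\le\Lambda(F)+k\Lambda(F-f_*)+(M+1)\Lambda(f_*)+(t-1)\log\mu .
\label{eq:combupper}
\end{equation}

Let $q$ be an integer with $k<q<k/\Lambda'(f_*)$. Convexity gives $2(\kappa-\log\mu)\le f_*\Lambda'(f_*)$, so \eqref{eq:cond} implies that $q\le M$. Define $f_q>2f_*$ by
\[
k\Lambda'(f_q-f_*)=q\Lambda'(f_*).
\]
The forces $f_q$ increase with $q$. At $F=f_q$ consider the profile
\[
h_{v_i}=i\Lambda'(f_q-f_*)\quad(0\le i\le k),\qquad
h_{v_{k+i}}=\max\{q-i,0\}\,\Lambda'(f_*)\quad(0\le i\le M+1).
\]
Put $p$ at height $\Lambda'(f_q)$ above $v_k$, and every other tip level with its base. The bounds for the pulled tooth and the stem are attained. The tail has $q$ stretched backbone branches, $q-1$ raised teeth, and $2(M+1-q)$ branches with both ends at height zero. It therefore contributes at least
\[
q\Lambda(f_*)+(q-1)\log\mu+2(M+1-q)\kappa=(M+1)\Lambda(f_*)+M\log\mu .
\]
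So this profile is a maximizer, and \eqref{eq:combupper} is an equality at $f_q$. A convex function which touches a differentiable upper bound is differentiable there. Hence $f_q$ is not a transition and the maximizer at $f_q$ is unique.

Suppose that $q$ and $q+1$ both lie in the range above and that there is no first order transition in $(f_q,f_{q+1})$. By theorem \ref{thm:peel}(ii) the maximizer is unique throughout $[f_q,f_{q+1}]$, and by compactness it is continuous in $F$. The height of $v_{k+q}$ passes from $0$ to $\Lambda'(f_*)>u\ge\theta$, so at some force it equals $\theta$. At that force, by \eqref{eq:tooth}, the heights $0$ and $\theta$ are both optimal for the tip of the tooth at $v_{k+q}$. This contradicts uniqueness.

There are at least $k/\Lambda'(f_*)-k-1$ values of $q$, and there is a transition between each consecutive pair of forces $f_q$.
\end{proof}

Condition \eqref{eq:cond} holds for $k=\lfloor\rho t\rfloor$, where
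\[
\rho=\frac{2(\kappa-\log\mu)}{f_*+2(\kappa-\log\mu)} .
\]
The comb has $2t+1$ branches, so theorems \ref{thm:peel} and \ref{thm:comb} show that, for large $t$, its number of first order transitions lies between $c(a)t-O(1)$ and $2t+1$. Here $c(a)=\rho\,(1/\Lambda'(f_*)-1)$ is positive for every $a>a_c$.

\section{Discussion}

We have reduced the adsorption and pulling of any self-avoiding network in the cubic lattice to two functions of linear polymers, $\kappa(a)$ and $\lambda(y)$. The architecture enters only through the finite problem \eqref{eq:main}. For chains its solution is a maximum of linear combinations of $\kappa(a)$, $\log\mu$ and terms $\lambda(y^{1/k})$, as in \cite{JW19}. In general adsorbed branches carry part of the load, and the desorption force $\phi$ appears inside the argument of $\Lambda$.

The limit of four phases seen in \cite{JW19} is a property of the examples chosen there. At any fixed $a>a_c$, the largest number of first order transitions among networks with a given number of branches, pulled at one node, grows linearly with that number. This remains true among uniform homopolymeric trees of maximum degree $3$. We have not found the best constant for homopolymers, and theorem \ref{thm:peel} does not count continuous transitions.

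The proofs carry over to $\mathbb{Z}^d$ for $d>3$, with degrees at most $2d$ and root degree at most $2d-1$. Keep $x_3$ as the height, reflect the extra coordinates together with $x_2$ in lemma \ref{lem:lower}, and space the nodes $10d$ apart. A branch which leaves a node in an extra direction takes $c$ steps along $\be_1$ and then reverses its first step, with a different $c\ge4$ for each such branch. The square lattice is different, because branches can shield one another from the surface \cite{TwoD,Polygons}. There our upper bound still holds, but the construction giving the lower bound does not.

\end{document}
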